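\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\againname}{}
\newtheorem*{againinner}{\againname}
\newenvironment{again}[1]{\renewcommand{\againname}{#1}\begin{againinner}}{\end{againinner}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
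\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title{A Simple Proof of the Support Lower Bound\\ for Correlated Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the number of action profiles needed to support an approximate
correlated equilibrium (CE) of an $N\times N$ game.
\citet{soleymani2026} recently proved that, for $1\leq k\leq N^{1/2}$, there are
zero-sum games in which every distribution on $k$ profiles has CE gap
\[
  \Omega\left(\min\left\{1,\frac{\sqrt{\log N}}{k^{1/4}}\right\}\right),
\]
which matches the known upper bound. We give a short and elementary proof of this
theorem. In a random sign matrix, every small set of columns is beaten by one
explicit mixed strategy, defined by majority votes on blocks of columns. Splitting
the rows of a sparse distribution into heavy and light ones then shows that one of
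the players profits from such strategies. The proof uses Hoeffding's inequality and
a union bound over sets, and needs no net, interpolation functional or mixed-norm
inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a correlated equilibrium \citep{aumann1974}, a mediator draws an action profile
and privately tells each player her part of it, and no player gains by replacing
the recommended action with some function of it. A Nash equilibrium is the special
case of independent recommendations, in which the number of profiles used is the
product of the players' support sizes. A mediator is free of this constraint, which
raises a basic question: \emph{how few profiles can an $\eps$-correlated
equilibrium use in the worst case?}

Upper bounds come from sampling. Strategies with $O(\log N/\eps^2)$ actions suffice
for $\eps$-optimal play in zero-sum games \citep{althofer1994,lipton1994} and for
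$\eps$-Nash equilibrium in bimatrix games \citep{lipton2003}. Every two-player game
therefore has an $\eps$-CE on $O(\log^2N/\eps^4)$ profiles, and
\citet{babichenko2014} obtained polylogarithmic bounds for any number of players.
Lower bounds for minimax strategies \citep{althofer1994,klein2015} give only
$\Omega(\log N/\eps^2)$ profiles, and \citet{ko2017} drew attention to this gap.

\citet{soleymani2026} closed the gap by showing that the upper bound is tight for
random sign games. Their proof has three technical parts. The first is a lower
bound on the tail of weighted Rademacher sums, at a scale that interpolates between
$\ell_1$ and $\ell_2$. The second is a Euclidean net argument that makes this bound
uniform over sparse weight vectors. The third combines pruning with Blei's mixed
$4/3$ inequality. They also report an anonymous reviewer's observation that a
symmetrized form of Alth\"ofer's game gives $\Omega(\log^2N)$ for small constant
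$\eps$. We know of no other proof with the tight dependence on $\eps$.

We prove their main theorem without any of these three parts. Write $\Gap_G(\mu)$
for the most that a player can gain in the game $G$ by a recommendation-dependent
deviation from the joint distribution $\mu$ (see Section~\ref{sec:prelim}).

\begin{theorem}[{\citealp[Theorem 1.1]{soleymani2026}}]\label{thm:main}
For every sufficiently large $N$ there is a constant-sum $N\times N$ game $G$ with
payoffs in $[0,1]$ such that, for every integer $1\leq k\leq N^{1/2}$ and every
$\mu\in\Delta([N]^2)$ with $|\supp(\mu)|\leq k$,
\begin{equation}\label{eq:main}
  \Gap_G(\mu)\geq\frac1{48}\min\left\{1,\frac{\sqrt{\log N}}{k^{1/4}}\right\}.
\end{equation}
\end{theorem}

Section~\ref{sec:overview} explains the argument and Section~\ref{sec:proofs}
contains the complete proofs. We also recover the extended version of the theorem,
in which a random sign game fails with probability only $\exp(-\Omega(N^{3/4}))$.
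That exponent takes one short additional argument, which rounds weights to a grid
and is not used for Theorem~\ref{thm:main} itself.

Solving \eqref{eq:main} for $k$ gives the bound on support size. In the range of
$\eps$ below, the resulting threshold is at most $N^{1/2}$, so larger supports
satisfy it automatically.

\begin{corollary}
If $N$ is sufficiently large and
$\frac1{48}\sqrt{\log N}\,N^{-1/8}\leq\eps<\frac1{48}$, then every $\eps$-CE of
the game in Theorem~\ref{thm:main} uses at least $\log^2N/(48\eps)^4$ profiles.
The worst-case support size in this range is thus $\Theta(\log^2N/\eps^4)$.
\end{corollary}

\section{Preliminaries and Notation}\label{sec:prelim}

We write $[N]=\{1,\dots,N\}$ and denote by $\Delta(X)$ the probability
distributions on $X$. The rows and columns of a matrix $\mu$ are $\mu_{i,\ast}$ and
$\mu_{\ast,j}$, and $\supp$ is the set of nonzero positions of a vector or matrix.
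For $S\subseteq[N]$, let $\one_S$ be its indicator and let
$z(S)\coloneqq\sum_{j\in S}z_j$. Logarithms without a subscript are natural.
Throughout, $N$ exceeds a sufficiently large universal constant.

\paragraph{Approximate Correlated Equilibrium}
For a game $G=(U,V)$ and $\mu\in\Delta([N]^2)$, the two swap regrets are
\begin{align*}
  \Reg_R^G(\mu)&\coloneqq\max_{f:[N]\to[N]}\sum_{i,j}\mu_{ij}(U_{f(i),j}-U_{ij}),\\
  \Reg_C^G(\mu)&\coloneqq\max_{g:[N]\to[N]}\sum_{i,j}\mu_{ij}(V_{i,g(j)}-V_{ij}).
\end{align*}
The larger of the two is $\Gap_G(\mu)$, and an $\eps$-CE is a distribution with gap
at most $\eps$.

\paragraph{Zero-Sum and Constant-Sum Games}
A sign matrix $A\in\{-1,+1\}^{N\times N}$ defines the constant-sum game $G_A$ with
$U_{ij}=(1+A_{ij})/2$ and $V_{ij}=(1-A_{ij})/2$. A \emph{random sign matrix} has
independent uniform entries. If $A$ is one, then so is $-A^\top$, which plays the
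role of $A$ for the column player.

\section{Proof Sketch and Technical Overview}\label{sec:overview}

We take the game $G_A$ and the following first step from \citet{soleymani2026}.
The gap is at least the average of the two regrets. In that average the payoffs
from obeying the mediator cancel, and the deviation can be optimized separately for
each recommendation. Hence
\begin{equation}\label{eq:cancel}
  4\Gap_{G_A}(\mu)\geq
  \sum_i\max_r\ip{A_{r,\ast}}{\mu_{i,\ast}}
  +\sum_j\max_\ell\ip{-A_{\ast,\ell}}{\mu_{\ast,j}}.
\end{equation}

The rows and columns of $\mu$ carry arbitrary real weights, so \eqref{eq:cancel}
seems to call for control of a continuum of vectors. We avoid this by using
\emph{mixed} deviations that depend only on the support of $\mu$. Suppose that a
mixed strategy $x$ earns at least $\frac34\beta$ against each column in a set $S$,
and loses at most $\frac14\beta$ against any other column. A maximum over rows is
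at least the average under $x$, so
\begin{equation}\label{eq:star}
  \max_r\ip{A_{r,\ast}}{z}\geq\beta\left(z(S)-\tfrac14\norm z_1\right)
\end{equation}
for all $z\in\R_+^N$ at once. It therefore suffices to find one strategy for each
small set $S$.

\begin{remark}
Showing by a union bound that every small set is beaten goes back to
\citet{erdos1963} for tournaments, and is a standard source of support lower bounds
in games \citep{feder2007,anbalagan2013}. Conditioning $p$ blocks of signs to be
positive, at a cost exponential in $p$, is an idea of \citet{montgomery1990}. It is
also used to find large bodies inside random polytopes; see \citet{litvak2005} and
\citet{mendelson2019}, to whose results Theorem~\ref{thm:beat} is closely related.
Those proofs fix a weight vector and then pass to a net, whereas we apply the
blocks to unweighted sums and exhibit the convex combination directly. The degree
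threshold in Section~\ref{sec:heavy} is a familiar device from graph algorithms
\citep[e.g.,][]{alon1997}.
\end{remark}

\subsection{The Effect of Block Majorities on Small Sets of Columns}\label{sec:majority}

Set
\[
  p\coloneqq\left\lfloor\tfrac18\log_2N\right\rfloor,
  \qquad
  \beta_m\coloneqq\frac1{\sqrt{2m}},
\]
so that $2^p\leq N^{1/8}$ and $p\geq\frac16\log N$. Call a pair $(m,S)$
\emph{admissible} if $m\leq N^{1/4}$ is an odd positive integer and
$S\subseteq[N]$ has at most $pm$ elements. The number of admissible pairs is at
most $N(N+1)^{pN^{1/4}}=\exp(O(N^{1/4}\log^2N))$.

Cover $S$ by $p$ disjoint blocks of $m$ columns. A random sign vector has a
positive majority in every block with probability $2^{-p}$. Conditioning on this
event biases each coordinate in a block by about $1/\sqrt m$ and leaves the other
coordinates unbiased.

\begin{lemma}[Block majority]\label{lem:majority}
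For every admissible $(m,S)$ there is a set $M\subseteq\{-1,+1\}^N$ such that a
uniform sign vector $\xi$ satisfies $\Prb[\xi\in M]=2^{-p}$ and
$\E[\xi_j\mid\xi\in M]\geq\beta_m\one_S(j)$ for all $j\in[N]$.
\end{lemma}

The deviation against $S$ is to play uniformly among the rows of $A$ that lie in
$M$. There are about $2^{-p}N\geq N^{7/8}$ such rows, enough for their average to
be close to its expectation for all admissible pairs together.

\begin{theorem}[Beating small sets]\label{thm:beat}
With probability at least $1-\exp(-N^{1/2}/65)$, a random sign matrix $A$ has the
following property. For every admissible $(m,S)$ there is $x\in\Delta([N])$ with
$(x^\top A)_j\geq\beta_m(\one_S(j)-\frac14)$ for all $j\in[N]$. In particular,
\eqref{eq:star} holds with $\beta=\beta_m$ for all $z\in\R_+^N$.
\end{theorem}

Both statements are proved in Section~\ref{sec:proofs-majority}.

\subsection{Heavy and Light Rows}\label{sec:heavy}

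Let $\mu$ have at most $s^2$ nonzero entries, and call a row \emph{heavy} if it
contains more than $s$ of them and \emph{light} otherwise. When the row player is
recommended a light row, she knows that her opponent's action lies in a set of size
at most $s$, and she can beat that set. There are at most $s$ heavy rows, so the
column player can beat all of them with a single strategy. Every profile is thus
exploited by one of the two players.

\begin{lemma}[Heavy and light rows]\label{lem:heavy}
Let $k,s$ be positive integers with $k\leq s^2$, and let $\beta>0$. Suppose that
both $A$ and $-A^\top$ satisfy \eqref{eq:star} whenever $|S|\leq s$ and
$z\in\R_+^N$ has at most $k$ nonzero entries. Then $\Gap_{G_A}(\mu)\geq\beta/8$ for
every $\mu\in\Delta([N]^2)$ with $|\supp(\mu)|\leq k$.
\end{lemma}

The proof is in Section~\ref{sec:proofs-heavy}. The exponent $1/4$ in
Theorem~\ref{thm:main} is now visible as two square roots: the sets to be beaten
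have size $s\approx\sqrt k$, and such sets can be beaten by
$\beta\approx\sqrt{p/s}$.

\subsection{Connecting the Pieces}\label{sec:connect}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $A$ such that both $A$ and $-A^\top$ have the property in
Theorem~\ref{thm:beat}. A random sign matrix qualifies with probability at least
$1-2\exp(-N^{1/2}/65)>0$. Given $k\leq N^{1/2}$, let $m$ be the least odd integer
with $pm\geq\sqrt k$. Then $m\leq\sqrt k/p+2$, so $m\leq N^{1/4}$ and
$m\leq3\max\{1,\sqrt k/p\}$. Lemma~\ref{lem:heavy}, with $s=pm$ and
$\beta=\beta_m$, shows that every $\mu$ on at most $k$ profiles has
\[
  \Gap_{G_A}(\mu)\geq\frac1{8\sqrt{2m}}
  \geq\frac1{8\sqrt6}\min\left\{1,\frac{\sqrt p}{k^{1/4}}\right\}
  \geq\frac1{48}\min\left\{1,\frac{\sqrt{\log N}}{k^{1/4}}\right\}.\qedhere
\]
\end{proof}

This already shows that a random sign game is hard, for all $k$ simultaneously,
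with high probability. To match the failure probability stated by
\citet{soleymani2026}, one can replace Theorem~\ref{thm:beat} by another
consequence of Lemma~\ref{lem:majority}, proved in Section~\ref{sec:proofs-sharp}.

\begin{proposition}\label{prop:sharp}
With probability at least $1-\exp(-N^{3/4}/24)$, a random sign matrix satisfies
\eqref{eq:star} with $\beta=\beta_m$ for every admissible $(m,S)$ and every
$z\in\R_+^N$ with $|\supp(z)|\leq N^{1/2}$.
\end{proposition}

\begin{again}{Theorem~\ref{thm:main}}[Extended version]
Let $A$ be a random sign matrix. With probability at least
$1-2\exp(-N^{3/4}/24)$, the game $G_A$ satisfies \eqref{eq:main} for all
$1\leq k\leq N^{1/2}$ and all $\mu$ with $|\supp(\mu)|\leq k$.
\end{again}

\begin{proof}
Apply Proposition~\ref{prop:sharp} to $A$ and $-A^\top$. Since $k\leq N^{1/2}$,
this supplies the hypothesis of Lemma~\ref{lem:heavy} in the preceding proof, and
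the rest of that proof is unchanged.
\end{proof}

\section{Detailed Proofs}\label{sec:proofs}

The only outside result we use is the following case of Hoeffding's inequality.

\begin{lemma}[\citealp{hoeffding1963}]\label{lem:hoeffding}
If $X_1,\dots,X_N$ are independent, each takes values in an interval of length $2$,
and each has mean at least $t>0$, then $\Prb[\sum_rX_r\leq0]\leq\exp(-Nt^2/2)$.
\end{lemma}

\subsection{Proofs for Section~\ref{sec:majority}}\label{sec:proofs-majority}

We first carry out the classical computation of the correlation between a majority
and one of its votes.

\begin{proof}[Proof of Lemma~\ref{lem:majority}]
Since $|S|\leq pm\leq N$, we can cover $S$ by $p$ disjoint blocks of size $m$ in
$[N]$. Let $M$ consist of the sign vectors whose sum over every block is positive.
The block sums are independent, symmetric and odd, so $\Prb[\xi\in M]=2^{-p}$.

If $j$ lies in no block, then $\xi_j$ is independent of this event and has
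conditional mean $0$. Otherwise, write $m=2n+1$ and let $Y$ be the sum of the other
$2n$ signs in the block of $j$. The remaining blocks are independent of this one,
and $Y$ is even, so
\[
  \E[\xi_j\mid\xi\in M]=\E[\xi_j\mid\xi_j+Y>0]
  =\Prb[Y\geq0]-\Prb[Y\geq2]=\Prb[Y=0]=\binom{2n}n4^{-n}.
\]
This equals $1$ when $n=0$. When $n\geq1$, its square is
$\prod_{i=1}^n\bigl(\frac{2i-1}{2i}\bigr)^2\geq\frac14\prod_{i=2}^n\frac{i-1}i
=\frac1{4n}\geq\beta_m^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beat}]
Fix an admissible pair $(m,S)$, take $M$ from Lemma~\ref{lem:majority}, and let
$R\coloneqq\{r:A_{r,\ast}\in M\}$. For a column $j$, put
\[
  \theta_j\coloneqq\beta_m\left(\one_S(j)-\tfrac14\right),
  \qquad
  X_r\coloneqq\one_R(r)\,(A_{rj}-\theta_j).
\]
Each $X_r$ depends only on row $r$, so these variables are independent. As
$|\theta_j|\leq1$, they lie in $[-1-\theta_j,1-\theta_j]$, and
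Lemma~\ref{lem:majority} gives $\E[X_r]\geq2^{-p}\beta_m/4$. By
Lemma~\ref{lem:hoeffding} and $4^p,m\leq N^{1/4}$,
\[
  \Prb\left[\sum_{r\in R}(A_{rj}-\theta_j)\leq0\right]
  \leq\exp\left(-\frac N{64\cdot4^pm}\right)
  \leq\exp\left(-\frac{N^{1/2}}{64}\right).
\]
There are only $\exp(O(N^{1/4}\log^2N))$ triples $(m,S,j)$, so all of these sums
are positive with probability at least $1-\exp(-N^{1/2}/65)$. In that case each $R$
is nonempty, and the uniform distribution $x$ on $R$ has $(x^\top A)_j\geq\theta_j$
for all $j$. Finally, for $z\in\R_+^N$ we have
$\max_r\ip{A_{r,\ast}}z\geq x^\top Az\geq\sum_j\theta_jz_j$, which is
\eqref{eq:star}.
\end{proof}

\subsection{Proofs for Section~\ref{sec:heavy}}\label{sec:proofs-heavy}

\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
Let $H\coloneqq\{i:|\supp(\mu_{i,\ast})|>s\}$, and let $h$ be the total mass of
$\mu$ in these rows. Since $s|H|\leq k\leq s^2$, we have $|H|\leq s$.

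Apply \eqref{eq:star} for $A$ to each row $\mu_{i,\ast}$, with
$S=\supp(\mu_{i,\ast})$ if $i\notin H$ and $S=\emptyset$ if $i\in H$. Apply
\eqref{eq:star} for $-A^\top$ to each column $\mu_{\ast,j}$, with $S=H$. Summing
over the rows and over the columns gives
\[
  \sum_i\max_r\ip{A_{r,\ast}}{\mu_{i,\ast}}\geq\beta\left(1-h-\tfrac14\right),
  \qquad
  \sum_j\max_\ell\ip{-A_{\ast,\ell}}{\mu_{\ast,j}}\geq\beta\left(h-\tfrac14\right).
\]
The right-hand sides add up to $\beta/2$, so \eqref{eq:cancel} yields
$\Gap_{G_A}(\mu)\geq\beta/8$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proofs for Section~\ref{sec:connect}}\label{sec:proofs-sharp}

It remains to obtain the exponent $3/4$ in the extended version. Here we do
discretize the weights, as \citet{soleymani2026} do, but rounding each coordinate
is enough.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
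Call $y\in\R_+^N$ a \emph{grid vector} if $\norm y_1\leq1$,
$|\supp(y)|\leq N^{1/2}$, and all its entries are multiples of $1/N$. There are at
most $(N^2+1)^{\sqrt N}$ grid vectors. Fix one, together with an admissible pair
$(m,S)$, and put $\theta\coloneqq\beta_m(y(S)-\frac18)$. For a uniform sign vector
$\xi$ we have $\ip\xi y\leq1\leq\theta+2$, so Lemma~\ref{lem:majority} gives
\[
  \beta_m\,y(S)\leq\E[\ip\xi y\mid\xi\in M]
  \leq\theta+2\,\Prb[\ip\xi y\geq\theta\mid\xi\in M].
\]
Thus $\Prb[\ip\xi y\geq\theta]\geq2^{-p}\beta_m/16\geq N^{-1/4}/23$, and the
probability that no row of $A$ reaches $\theta$ is at most $\exp(-N^{3/4}/23)$.
There are $\exp(O(N^{1/2}\log N))$ triples $(m,S,y)$. With probability at least
$1-\exp(-N^{3/4}/24)$, therefore, every triple has a row that reaches its
threshold.

On this event, let $z\in\R_+^N$ have at most $N^{1/2}$ nonzero entries. By
homogeneity we may assume $\norm z_1=1$. Rounding its entries down gives a grid
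vector $y$ with $\norm{z-y}_1\leq N^{-1/2}$, and so
\[
  \max_r\ip{A_{r,\ast}}z
  \geq\beta_m\left(y(S)-\tfrac18\right)-N^{-1/2}
  \geq\beta_m\left(z(S)-\tfrac18\right)-2N^{-1/2}.
\]
Since $\beta_m/8\geq N^{-1/8}/12\geq2N^{-1/2}$, this implies \eqref{eq:star}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Alon et~al.(1997)]{alon1997}
N.~Alon, R.~Yuster, and U.~Zwick.
Finding and counting given length cycles.
\emph{Algorithmica}, 17(3):209--223, 1997.

\bibitem[Alth\"ofer(1994)]{althofer1994}
I.~Alth\"ofer.
On sparse approximations to randomized strategies and convex combinations.
\emph{Linear Algebra and its Applications}, 199:339--355, 1994.

\bibitem[Anbalagan et~al.(2013)]{anbalagan2013}
Y.~Anbalagan, S.~Norin, R.~Savani, and A.~Vetta.
Polylogarithmic supports are required for approximate well-supported Nash
equilibria below 2/3.
In \emph{Conference on Web and Internet Economics}, pages 15--23, 2013.

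\bibitem[Aumann(1974)]{aumann1974}
R.~J. Aumann.
Subjectivity and correlation in randomized strategies.
\emph{Journal of Mathematical Economics}, 1(1):67--96, 1974.

\bibitem[Babichenko et~al.(2014)]{babichenko2014}
Y.~Babichenko, S.~Barman, and R.~Peretz.
Simple approximate equilibria in large games.
In \emph{ACM Conference on Economics and Computation}, 2014.

\bibitem[Erd\H{o}s(1963)]{erdos1963}
P.~Erd\H{o}s.
On a problem in graph theory.
\emph{The Mathematical Gazette}, 47:220--223, 1963.

\bibitem[Feder et~al.(2007)]{feder2007}
T.~Feder, H.~Nazerzadeh, and A.~Saberi.
Approximating Nash equilibria using small-support strategies.
In \emph{ACM Conference on Electronic Commerce}, 2007.

\bibitem[Hoeffding(1963)]{hoeffding1963}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem[Klein and Young(2015)]{klein2015}
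P.~Klein and N.~E. Young.
On the number of iterations for Dantzig--Wolfe optimization and packing-covering
approximation algorithms.
\emph{SIAM Journal on Computing}, 44(4):1154--1172, 2015.

\bibitem[Ko and Schvartzman(2017)]{ko2017}
Y.~K. Ko and A.~Schvartzman.
Bounds for the communication complexity of two-player approximate correlated
equilibria.
ECCC Report TR17-071, 2017.

\bibitem[Lipton and Young(1994)]{lipton1994}
R.~J. Lipton and N.~E. Young.
Simple strategies for large zero-sum games with applications to complexity theory.
In \emph{ACM Symposium on Theory of Computing}, 1994.

\bibitem[Lipton et~al.(2003)]{lipton2003}
R.~J. Lipton, E.~Markakis, and A.~Mehta.
Playing large games using simple strategies.
In \emph{ACM Conference on Electronic Commerce}, pages 36--41, 2003.

\bibitem[Litvak et~al.(2005)]{litvak2005}
A.~E. Litvak, A.~Pajor, M.~Rudelson, and N.~Tomczak-Jaegermann.
Smallest singular value of random matrices and geometry of random polytopes.
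\emph{Advances in Mathematics}, 195(2):491--523, 2005.

\bibitem[Mendelson(2019)]{mendelson2019}
S.~Mendelson.
On the geometry of random polytopes.
arXiv:1902.01664, 2019.

\bibitem[Montgomery-Smith(1990)]{montgomery1990}
S.~J. Montgomery-Smith.
The distribution of Rademacher sums.
\emph{Proceedings of the American Mathematical Society}, 109(2):517--522, 1990.

\bibitem[Soleymani et~al.(2026)]{soleymani2026}
A.~Soleymani, P.~Jaillet, G.~Farina, and A.~Rafiey.
Settling the support complexity of correlated equilibria.
arXiv:2611.20362, 2026.

\end{thebibliography}

\end{document}
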